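\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\eo}{e_{\mathrm{orb}}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\Pic}{\mathrm{Pic}}

\title{A short proof of the classification of involutions on\\
surfaces of general type with $p_g=0$ and $K^2=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Shin and Zhang, building on work of Lee and Shin, listed the possible quotients and branch divisors of an involution on a smooth minimal surface of general type with $p_g=0$ and $K^2=7$.

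We give a short proof of the whole list, including the cases due to Lee and Shin. The orbifold Bogomolov--Miyaoka--Yau inequality, applied with unequal weights on two parts of the branch divisor, determines the self-intersection numbers of all its components at once. The proof needs no chain of adjoint systems and no analysis of singular fibres.
\end{abstract}

\section{Introduction}
Let $S$ be a smooth minimal complex surface of general type with $p_g(S)=0$ and $K_S^2=7$, and let $\sigma$ be an involution on $S$. Such pairs first appeared in a construction of Inoue \cite{inoue}. Mendes Lopes and Pardini \cite{bicanonical} studied those for which the bicanonical map factors through $\sigma$. Lee and Shin \cite{leeshin} listed the possible quotients and branch divisors of the others. Chen, Shin and Zhang \cite{CSZ} shortened that list and extended it to the bicanonical involution.

We follow the notation of \cite{CSZ}. The fixed locus of $\sigma$ consists of a smooth, possibly disconnected, curve $R$ and $k$ isolated points. In the diagram
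\[
\xymatrix{
V \ar[r]^{\epsilon} \ar[d]_{\tilde\pi} & S \ar[d]^{\pi}\\
W \ar[r]^{\eta} & \Sigma
}
\]
$\pi$ is the quotient by $\sigma$, $\epsilon$ blows up the isolated fixed points, and $\eta$ is the minimal resolution. The exceptional curves $N_0,\ldots,N_{k-1}$ of $\eta$ are disjoint nodal curves, that is, $(-2)$-curves. The smooth curve $B_0:=\eta^{-1}(\pi(R))$ is disjoint from them, and the double cover $\tilde\pi$ is given by a linear equivalence
\begin{equation}\label{eq:cover}
2\mL\equiv B_0+N_0+\cdots+N_{k-1}.
\end{equation}
A component $\Gamma$ of $B_0$ has \emph{type} $(g(\Gamma),\Gamma^2)$. We write, for instance, $B_0=(3,0)+(1,-2)$ if $B_0$ has exactly two components and these are their types.

The main step of our proof is a description of $B_0$ which is uniform in $k$ and in the Kodaira dimension of $W$.

\begin{thm}\label{thm:shape}
Either $k=7$, $K_W^2=1$ and $B_0=(3,2)$, or $K_W^2=7-k$ and
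\[
B_0=(g_0,-2)+(g_1,0)+\cdots+(g_r,0),\qquad \sum_{i=0}^r(g_i-1)=\frac{k-5}{2},
\]
where $r\ge0$, $g_0\ge1$ and $g_i\ge2$ for $i\ge1$.
\end{thm}

From it we deduce the classification. Cases (1)--(5) below are due to Lee and Shin. Cases (6) and (7), and the fact that no other case occurs, are due to Chen, Shin and Zhang.

\begin{thm}[{\cite[Theorems~1.1--1.3]{CSZ}}]\label{thm:main}
For every pair $(S,\sigma)$ as above, one of the following holds.
\begin{enumerate}[\upshape (1)]
\item $k=5$, $K_W^2=2$, $W$ is minimal of general type, and $B_0=(1,-2)$.
\item $k=7$, $K_W^2=1$, $W$ is minimal of general type, and $B_0=(3,2)$.
\item $k=7$, $K_W^2=0$, $W$ is of general type, its minimal model has $K^2=1$, and $B_0$ is

\textup{(a)} $(2,-2)$\quad or\quad \textup{(b)} $(2,0)+(1,-2)$.
\item $k=7$, $K_W^2=0$, $W$ is minimal and properly elliptic, and $B_0$ is

\textup{(a)} $(2,-2)$\quad or\quad \textup{(b)} $(2,0)+(1,-2)$.
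\item $k=9$, $K_W^2=-2$, $W$ is birational to an Enriques surface, and $B_0$ is

\textup{(a)} $(3,-2)$\quad or\quad \textup{(b)} $(3,0)+(1,-2)$.
\item $k=9$, $K_W^2=-2$, $W$ is rational, and $B_0$ is

\textup{(a)} $(2,0)+(2,0)+(1,-2)$,\quad \textup{(b)} $(3,0)+(1,-2)$,

\textup{(c)} $(2,-2)+(2,0)$\quad or\quad \textup{(d)} $(3,-2)$.
\item $k=11$, $K_W^2=-4$, $W$ is rational, and $B_0$ is

\textup{(a)} $(3,0)+(2,-2)$,\quad \textup{(b)} $(3,-2)+(2,0)$\quad or\quad \textup{(c)} $(4,-2)$.
\end{enumerate}
\end{thm}

The proof in \cite{CSZ} starts from the case-by-case classification of \cite{leeshin}. For $k=9$ and for $k=11$ separately, it proves that successive adjoint divisors are nef, constructs a rational fibration on $W$, determines its singular fibres and applies the Hurwitz formula to the components of $B_0$. We use no statement of \cite{CSZ} or \cite{leeshin}. Theorem~\ref{thm:shape} comes from one $3\times3$ determinant and one inequality, evaluated at two values of a parameter. The same inequality determines the Kodaira dimension of $W$ for $k\ge9$. The fibrations of \cite[Propositions~2.7 and 3.4]{CSZ} carry information beyond Theorem~\ref{thm:main}, and we do not recover them.

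The inequality is Langer's form \cite{langer} of the orbifold Bogomolov--Miyaoka--Yau inequality. Miyaoka's earlier form \cite{miyaoka} is used in \cite{leeshin} to discard some branch divisors with rational components, and inequalities of this kind are a standard way to bound the number of nodes on a surface (see \cite{keum}). The additional idea here is to put the branch divisor itself into the boundary, with two different weights. The use of the unimodularity of $\Num(S)$ follows Chen \cite{commuting}. Other borrowed arguments are credited where they occur.

Section~2 proves Theorem~\ref{thm:shape}. Sections~3, 4 and 5 prove Theorem~\ref{thm:main} for $k\le7$, $k=9$ and $k=11$ respectively.

\section{The branch divisor $B_0$}
\subsection{Known results}
Besides standard surface theory, we use the following three general statements.

\begin{lem}[{\cite[Lemma~4.2]{manynodes}, \cite[Proposition~3.3]{godeaux}}]\label{lem:fixed}
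For an involution $\sigma$ on a minimal surface $S$ of general type with $p_g=0$, the trace of $\sigma^*$ on $H^2(S,\QQ)$ is $2-R^2$, and
\[
k=K_SR+4=K_S^2+4-2h^0(W,2K_W+\mL).
\]
\end{lem}

\begin{lem}\label{lem:nodes}
\begin{enumerate}[\upshape (1)]
\item \textup{(\cite[Theorem~3.3]{manynodes})} If a smooth rational surface with Picard number $\rho\ge5$ contains $\rho-2$ disjoint nodal curves, then $\rho$ is even.
\item \textup{(\cite[Lemma~4.2]{enriques})} The sum of eight disjoint nodal curves on an Enriques surface is divisible by $2$ in the Picard group.
\end{enumerate}
\end{lem}

Each part of Lemma~\ref{lem:nodes} is used once, and only to reprove a fact which \cite{CSZ} quotes from \cite{leeshin}.

Let $Y$ be a smooth projective surface with $m$ chosen disjoint nodal curves. Let $\Delta=\sum c_jC_j$, where $c_j\in[0,1]\cap\QQ$ and the $C_j$ are smooth curves, disjoint from each other and from the chosen nodal curves. Writing $e$ for the topological Euler number, set
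\[
\eo(Y,\Delta):=e(Y)-\frac{3m}{2}-\sum c_je(C_j),\qquad
\delta(Y,\Delta):=3\eo(Y,\Delta)-(K_Y+\Delta)^2.
\]
We call a $\QQ$-divisor \emph{$\QQ$-effective} if some positive multiple of it has a nonzero section.

\begin{thm}[{\cite[Theorem~0.1]{langer}}]\label{thm:BMY}
If $K_Y+\Delta$ is $\QQ$-effective, then $\delta(Y,\Delta)\ge0$.
\end{thm}

This is Langer's inequality for the log canonical pair obtained by contracting the $m$ nodal curves. Each of them has Euler number $2$ and is replaced by a point of local orbifold Euler number $1/2$. Note that $K_Y+\Delta$ need not be nef. On $W$ the chosen nodal curves are always $N_0,\ldots,N_{k-1}$.

\subsection{Intersection numbers}
We have $q(S)=0$, and $b_2(S)=3$ by Noether's formula. So $\Num(S)$ is unimodular of signature $(1,2)$, and the determinant of the intersection matrix of any three divisors on $S$ is the square of an integer. By Lemma~\ref{lem:fixed} and the nefness of $K_S$,
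\[
d:=K_SR=k-4\in\{1,3,5,7\}.
\]

Put $D:=2K_W+B_0$. For a sum $A$ of distinct components of $R$, let $\Gamma_A\cong A$ be the corresponding part of $B_0$. The divisors $K_W$, $\Gamma_A$ and $D$ are pulled back from $\Sigma$. Pulling them back to $S$ instead gives the correspondence
\begin{equation}\label{eq:dictionary}
K_W\mapsto K_S-R,\qquad \Gamma_A\mapsto 2A,\qquad D\mapsto 2K_S,
\end{equation}
which doubles intersection numbers. Hence $D$ is nef, $DN_i=0$, and
\begin{equation}\label{eq:numbers}
D^2=14,\qquad DK_W=11-k,\qquad 2K_W^2=15-2k+R^2,\qquad \Gamma_A^2=2A^2.
\end{equation}

Since $p_g(W)=q(W)=0$, we have $e(W)=12-K_W^2$ and $\rho(W)=10-K_W^2$, and $W$ is rational unless $K_W$ is $\QQ$-effective. For the same reason, the adjunction sequence gives
\begin{equation}\label{eq:adjoint}
h^0(W,K_W+\Gamma_A)=h^0(\Gamma_A,K_{\Gamma_A}).
\end{equation}

\begin{lem}\label{lem:R2}
Either $R^2=-1$, or $k=7$, $K_W^2=1$ and $B_0=(3,2)$.
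\end{lem}
\begin{proof}
As $\sigma^*$ fixes $K_S$, its trace is $3$, $1$ or $-1$, and accordingly $R^2=-1$, $1$ or $3$. In the last case the invariant class $R$ is proportional to $K_S$, so $d^2=21$, which is absurd (cf.\ \cite[Lemma~2.6]{commuting}).

Let $R^2=1$. The index theorem gives $d^2\ge7$, so $k\ge7$. We have $K_W^2=8-k$, $\rho(W)=k+2$ and $\delta(W,0)=4-k/2$. If $k\ge9$, then $W$ is rational by Theorem~\ref{thm:BMY}, and this contradicts Lemma~\ref{lem:nodes}~(1) because $k$ is odd. So $k=7$ and $d=3$.

Some component $A$ of $R$ has $A^2>0$. From $7A^2\le(K_SA)^2\le9$ we get $A^2=1$ and $K_SA=3$. Then $K_S(R-A)=(R-A)^2=0$, so $R=A$ by the index theorem. By adjunction $g(R)=3$.
\end{proof}

When $R^2=-1$, the formulas above become
\begin{equation}\label{eq:invariants}
K_W^2=7-k,\qquad \eo(W,0)=5-\frac k2,\qquad \delta(W,0)=8-\frac k2.
\end{equation}

\subsection{Exclusion of subcurves with positive self-intersection}
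\begin{prop}\label{prop:key}
Assume that $R^2=-1$. Then $A^2\le0$ for every sum $A$ of distinct components of $R$.
\end{prop}
\begin{proof}
Suppose that $n:=A^2\ge1$. Put $Z:=R-A$, $a:=K_SA$ and $z:=K_SZ$. Then $AZ=0$, $Z^2=-n-1$, $a,z\ge0$ and $a+z=d\le7$. The intersection matrix of $K_S,A,Z$ has determinant
\begin{equation}\label{eq:det}
(n+1)a^2-nz^2-7n(n+1).
\end{equation}
This number is a square, so $a^2\ge7n$ and $d\ge a\ge3$. Moreover $a>z$, for otherwise $a=3$ and \eqref{eq:det} is at most $a^2-14<0$.

For a rational number $u\in[0,1]$ consider the boundary
\[
\Delta_u:=\frac{1-u}{2}\,\Gamma_A+\Gamma_Z.
\]
Under \eqref{eq:dictionary}, $K_W+\Delta_u$ corresponds to $K_S-uA+Z$. By adjunction $e(A)=-a-n$ and $e(Z)=n+1-z$. With \eqref{eq:invariants} we find
\begin{align}
2(K_W+\Delta_u)^2&=6+2z-n-2ua+nu^2,\label{eq:square}\\
2\eo(W,\Delta_u)&=4+z-n-u(a+n).\label{eq:euler}
\end{align}

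\paragraph{Step 1:} \emph{Every component of $Z$ is rational.}
Otherwise $K_W+\Delta_1=K_W+\Gamma_Z$ is effective by \eqref{eq:adjoint}. Theorem~\ref{thm:BMY} then gives $6+2z-2a\le3(4+z-a-2n)$, that is,
\[
6n+a-z\le6.
\]
This is impossible, as $n\ge1$ and $a>z$.

\paragraph{Step 2:} \emph{No component of $R$ is rational.}
A rational component has self-intersection at most $-2$, so the rest of $R$ has self-intersection at least $1$. We may therefore apply the formulas above with $Z$ equal to this one component. Then $e(Z)=2$, so $z=n-1$ and $a+n=d+1$. Choose
\[
u=\frac{3}{d+1}\le\frac34 .
\]
Then \eqref{eq:euler} and \eqref{eq:square} read
\[
\eo(W,\Delta_u)=0,\qquad 2(K_W+\Delta_u)^2=n(1+u)^2-2.
\]
Also $D(K_W+\Delta_u)=7-ua+z>0$. If $(K_W+\Delta_u)^2$ were positive, then $K_W+\Delta_u$ would be $\QQ$-effective by the Riemann--Roch theorem, contrary to Theorem~\ref{thm:BMY}. Hence $n(1+u)^2\le2$. This forces $n=1$ and $u<1/2$, so $d=7$, $z=0$ and $a=7$. But then \eqref{eq:det} equals $84$, which is not a square.

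\medskip
Since $Z\ne0$, the two steps contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
By Lemma~\ref{lem:R2} we may assume that $R^2=-1$, so that $K_W^2=7-k$. Let $R_0,\ldots,R_r$ be the components of $R$, with genera $g_0,\ldots,g_r$. Proposition~\ref{prop:key} gives $R_i^2\le0$ and $-1-R_i^2=(R-R_i)^2\le0$. As $\sum R_i^2=-1$, we may number the components so that $R_0^2=-1$ and $R_i^2=0$ for $i\ge1$. These numbers double on $W$.

Now $2g_i-2=K_SR_i+R_i^2$. We have $K_SR_0\ge0$, and $K_SR_i>0$ for $i\ge1$ by the index theorem. Thus $g_0\ge1$ and $g_i\ge2$ for $i\ge1$. Summing over $i$ gives $\sum(2g_i-2)=d-1=k-5$.
\end{proof}

\subsection{A refinement of the inequality}
One step of the minimal model program sharpens Theorem~\ref{thm:BMY} when the square is negative.

\begin{lem}\label{lem:gap}
Let $\Gamma$ be zero or an elliptic component of $B_0$. Assume that $K_W+\Gamma$ is $\QQ$-effective and $(K_W+\Gamma)^2<0$. Then $\delta(W,\Gamma)\ge7/2$. If equality holds, there is a $(-1)$-curve $G$ with $G(N_0+\cdots+N_{k-1})=1$.
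\end{lem}
\begin{proof}
An effective multiple of $K_W+\Gamma$ has a component $G$ with $(K_W+\Gamma)G<0$, and then $G^2<0$. Since $(K_W+\Gamma)\Gamma=0$, we have $G\ne\Gamma$. Hence $K_WG<-\Gamma G\le0$, so $G$ is a $(-1)$-curve disjoint from $\Gamma$.

The effective divisor $H:=2G+\sum(GN_i)N_i$ satisfies $HN_i=0$ for all $i$. It is not nef, because $(K_W+\Gamma)H=-2$. So $HG=-2+\sum(GN_i)^2$ is negative, and $\sum GN_i\le1$.

If $\sum GN_i=0$, contract $G$. This lowers $\eo$ by $1$ and raises $(K+\Gamma)^2$ by $1$, so it lowers $\delta$ by $4$. If $\sum GN_i=1$, contract $G$ and then the nodal curve which meets it. This lowers $\eo$ by $2-3/2$ and raises $(K+\Gamma)^2$ by $2$, so it lowers $\delta$ by $7/2$. In both cases $\Gamma$ and the remaining nodal curves are untouched, and $K+\Gamma$ stays $\QQ$-effective. Theorem~\ref{thm:BMY} on the new surface gives both assertions.
\end{proof}

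\section{The cases $k=5$ and $k=7$}
For $k=5$, Theorem~\ref{thm:shape} gives $K_W^2=2$ and $B_0=(1,-2)$. For $k=7$, it gives either $K_W^2=1$ and $B_0=(3,2)$, or $K_W^2=0$ and $B_0=(2,-2)$ or $(2,0)+(1,-2)$. We identify $W$ by the index theorem, much as in \cite[Theorem~3.5]{leeshin}.

Since $DK_W>0$, we have $h^2(W,2K_W)=h^0(W,-K_W)=0$. Hence $h^0(W,2K_W)\ge1+K_W^2>0$. Let $t\colon W\to W'$ be the morphism to the minimal model. Then $0\le Dt^*K_{W'}\le DK_W$, so
\[
0\le K_W^2\le K_{W'}^2\le\frac{(11-k)^2}{14}.
\]
If $k=5$, then $K_W^2=K_{W'}^2=2$, which is case (1). If $k=7$, then $(K_W^2,K_{W'}^2)$ is $(1,1)$, $(0,1)$ or $(0,0)$. The first two pairs give cases (2) and (3). For the third, $W$ is minimal and $K_W$ is not numerically trivial, so $W$ is properly elliptic. This is case (4).

\section{The case $k=9$}
Here $K_W^2=-2$, and Theorem~\ref{thm:shape} leaves exactly the four branch divisors of case (6). Those of case (5) are the two without a component of type $(2,0)$. So the next two propositions prove Theorem~\ref{thm:main} for $k=9$.

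\subsection{Exclusion of the case $\kappa(W)\ge1$}
\begin{prop}\label{prop:kappa}
Assume that $W$ is not rational. After renumbering the $N_i$, there is a $(-1)$-curve $G$ with $GN_0=1$ and $GN_i=0$ for $i\ge1$, and the contraction $h\colon W\to W'$ of $G+N_0$ yields an Enriques surface $W'$.
\end{prop}
\begin{proof}
By \eqref{eq:invariants}, $\delta(W,0)=7/2$, so $G$ exists by Lemma~\ref{lem:gap}. We have $K_W=h^*K_{W'}+2G+N_0$ and $K_{W'}^2=0$. By \eqref{eq:cover}, $B_0G$ is odd. So the non-negative integer $DG=B_0G-2$ is at least $1$. As $K_{W'}$ is $\QQ$-effective,
\[
0\le Dh^*K_{W'}=2-2DG\le0.
\]
By the index theorem $K_{W'}$ is numerically trivial. Since $p_g(W')=q(W')=0$, $W'$ is an Enriques surface.
\end{proof}

\subsection{The case $\kappa(W)=0$: the branch divisor $B_0$}
We work on $W'$, as Lee and Shin do in \cite[Section~4]{leeshin}. The use of Lemma~\ref{lem:nodes}~(2) to divide the branch curve by $2$ is taken from \cite[Section~5]{enriques}.

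\begin{prop}\label{prop:enriques}
If $W$ is not rational, then $B_0$ has no component of type $(2,0)$.
\end{prop}
\begin{proof}
Suppose that $\Gamma$ is such a component, and put $\Gamma':=B_0-\Gamma$. Since $K_WB_0=DK_W-2K_W^2=6$, we have $K_W\Gamma=2$, $K_W\Gamma'=4$ and $\Gamma'^2=-2$. Numerically $K_W$ equals $2G+N_0$, so $G\Gamma=1$ and $G\Gamma'=2$. The curves $C:=h(\Gamma)$ and $C':=h(\Gamma')$ therefore pull back to $\Gamma+(2G+N_0)$ and $\Gamma'+2(2G+N_0)$, and
\[
C^2=2,\qquad CC'=4,\qquad C'^2=6.
\]
The curve $C$ is smooth, because $p_a(C)=2=g(\Gamma)$. It meets $C'$ only at $p:=h(G)$, so $C'|_C=4p$.

No component of $C+C'$ is rational, so by adjunction $C$ and $C'$ are nef and big. The Kawamata--Viehweg vanishing theorem gives $h^0(W',C)=2$ and $h^0(W',C')=4$. As $q(W')=0$, the space $H^0(C,\O_C(C))$ is spanned by one section $s$, and $s$ extends to $W'$.

Put $T:=C'-C$, so that $T^2=0$ and $TC=2$. By \eqref{eq:cover}, the divisor $C+C'+h(N_1)+\cdots+h(N_8)$ is divisible by $2$ in $\Pic(W')$. Hence $T\equiv2\Phi$ for some $\Phi$, by Lemma~\ref{lem:nodes}~(2). Since $\Phi^2=0$ and $\Phi C=1$, the two distinct classes $\Phi$ and $\Phi+K_{W'}$ are effective by the Riemann--Roch theorem. Doubling them gives two distinct members of $|T|$, so $h^0(W',T)\ge2$. Since $(T-C)C'=-2$, the class $T-C$ is not effective. Thus $H^0(W',T)$ restricts isomorphically onto a subspace $U\subset H^0(C,\O_C(T))$, and $\dim U\ge2$.

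The image of $H^0(W',C')$ in $H^0(C,\O_C(C'))$ contains $sU$ and has dimension $4-h^0(W',T)\le2$. So it equals $sU$, and
\[
4p=C'|_C=\operatorname{div}(s)+\operatorname{div}(s')\quad\text{for some } s'\in U.
\]
Both summands are effective of degree $2$, so both equal $2p$. Hence $\O_C(C)\cong\O_C(T)$. This is impossible, since the first bundle has $h^0=1$ and the second has $h^0\ge2$.
\end{proof}

\section{The case $k=11$}
By \eqref{eq:invariants}, $K_W^2=-4$ and $\delta(W,0)=5/2$. Lemma~\ref{lem:gap} shows that $K_W$ is not $\QQ$-effective, so $W$ is rational.

Let $\Gamma_0$ be the component of $B_0$ of type $(g_0,-2)$. Suppose that $g_0=1$. Then $K_W+\Gamma_0$ is effective by \eqref{eq:adjoint}, $(K_W+\Gamma_0)^2=-2$ and $\eo(W,\Gamma_0)=-1/2$. So $\delta(W,\Gamma_0)=1/2$, contrary to Lemma~\ref{lem:gap}.

Hence $g_0\ge2$. Theorem~\ref{thm:shape} now leaves the three branch divisors of case (7) and
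\[
B_0=\Gamma_0+\Gamma_1+\Gamma_2=(2,-2)+(2,0)+(2,0).
\]
We exclude the last one with a pencil, as in the proof of \cite[Proposition~3.6]{CSZ}. By adjunction $D\Gamma_0=6$ and $D\Gamma_1=D\Gamma_2=4$. Thus $D(\Gamma_1-\Gamma_2)=(\Gamma_1-\Gamma_2)^2=0$. Since $W$ is rational, the index theorem gives $\Gamma_1\equiv\Gamma_2$. These two disjoint curves span a base point free pencil, and $\Gamma_0$ lies in one of its members because $\Gamma_0\Gamma_1=0$. As $D$ is nef, $6=D\Gamma_0\le D\Gamma_1=4$, a contradiction.

This finishes the proof of Theorem~\ref{thm:main}.\qed

\section{Examples and questions}
Examples for cases (1), (4)(a), (5)(a), (5)(b), (6)(a), (6)(b) and (7)(a) are collected in \cite[Section~4]{CSZ}. Those in case (5) show that the constant $7/2$ in Lemma~\ref{lem:gap} is attained.

\begin{rem}
Chen, Shin and Zhang go on to show that $S$ is an Inoue surface in case (6)(a) \cite[Theorem~1.4]{CSZ}. From their classification, that deduction needs only Theorem~\ref{thm:main} and the linear equivalence of the two components of type $(2,0)$. The equivalence follows from the index theorem exactly as in Section~5. So their characterization is also independent of the rational fibration.
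\end{rem}

Two later papers start from Theorem~\ref{thm:main} and remove cases by other methods. Chen and Shin \cite{chenshin} exclude (2) and (3), by bounding the number of disjoint nodal curves on a numerical Godeaux surface. X.~Chen, Y.~Chen, Shin and Zhang \cite{CCSZ} exclude (6)(c) and (7)(b), using the fibrations of \cite{CSZ}. We neither use nor reprove these results. They leave the existence of (4)(b), (6)(d) and (7)(c) undecided.

\begin{question}
Can cases (6)(c) and (7)(b) also be excluded without a rational fibration on $W$?
\end{question}

\end{document}
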